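\documentclass[10pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{construction}{Construction}[section]

\title{Transferring minimum degree theorems\\ from graphs to Berge hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dirac's theorems have been extended to Berge cycles in uniform hypergraphs by a separate argument for each statement. We give a general reduction to graphs. A {\em projection} of a hypergraph $H$ is a graph on $V(H)$ whose edges lie in distinct edges of $H$. We prove that for $r\geq 4$ and $k\geq \max\{r+3,9\}$, every $r$-uniform hypergraph with minimum degree at least $\binom{k-1}{r-1}+r-1$ has a projection with minimum degree at least $k$. This bound is exact. For $r=3$ we prove the same with $3$ in place of $r-1$. So every subgraph that minimum degree $k$ forces in graphs is forced, as a Berge copy, in these hypergraphs. We also show that minimum degree $\binom{k-1}{r-1}+1$ gives a projection with minimum degree at least $k-1$ that avoids the standard extremal configurations. As applications, we obtain exact hypergraph analogs of the Hajnal--Szemer\'edi Theorem and the Corr\'adi--Hajnal Theorem.
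\end{abstract}

\section{Introduction and Results}

\subsection{Terminology and known results for graphs}

All graphs are finite and simple. For a vertex $v$ of a graph $G$, we write $d_G(v)$ for its degree, and $N_G(v)$ and $N_G[v]$ for its open and closed neighborhoods. The minimum degree of $G$ is $\delta(G)$. We abbreviate $U\cup\{v\}$ to $U+v$ and $U\setminus\{v\}$ to $U-v$.

Many basic results in extremal graph theory say that a large minimum degree forces a certain subgraph. The model for all of them is due to Dirac.

\begin{thm}[Dirac~\cite{D}]\label{dirac}
Let $G$ be an $n$-vertex graph with $\delta(G)\geq k\geq 2$. Then $G$ has a cycle of length at least $k+1$. If $k\geq n/2$, then $G$ is hamiltonian. If $G$ is $2$-connected, then it has a cycle of length at least $\min\{2k,n\}$.
\end{thm}

Three of its best known successors are the following.

\begin{thm}[Corr\'adi and Hajnal~\cite{CH}]\label{ch}
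If $G$ has at least $3s$ vertices and $\delta(G)\geq 2s$, then $G$ has $s$ vertex-disjoint cycles.
\end{thm}

\begin{thm}[Hajnal and Szemer\'edi~\cite{HS}]\label{hs}
If $G$ has $n=tq$ vertices and $\delta(G)\geq n-q$, then $G$ has $q$ vertex-disjoint copies of $K_t$.
\end{thm}

\begin{thm}[Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS}]\label{kss}
For each $p\geq 1$ there is $n_0(p)$ such that every graph $G$ with $n\geq n_0(p)$ vertices and $\delta(G)\geq pn/(p+1)$ contains the $p$th power of a hamiltonian cycle.
\end{thm}

Let $J(n,k)$ be the join of $K_{k-1}$ and an independent set of size $n-k+1$. It has minimum degree $k-1$. For suitable $k$ it shows that Theorems~\ref{ch}--\ref{kss} are sharp. For Theorem~\ref{ch}, all sharpness examples are known, and we will use this.

\begin{thm}[Kierstead, Kostochka and Yeager~\cite{KKY}]\label{kky}
Let $s\geq 3$, and let $G$ be a graph with $n\geq 3s$ vertices and $\delta(G)\geq 2s-1$ that does not have $s$ vertex-disjoint cycles. Then $G$ has an independent set of size $n-2s+1$, or $n=3s$ and $G$ is the join of $2K_s$ and an independent set of size $s$.
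\end{thm}

\subsection{Terminology and known results for uniform hypergraphs}

An {\em $r$-graph} $H$ consists of a finite vertex set $V(H)$ and a set $E(H)$ of $r$-element subsets of $V(H)$, called edges. The number of edges containing $v$ is $d_H(v)$, and the least of these numbers is $\delta(H)$.

\begin{definition}
A family $\mathcal E\subseteq E(H)$ {\bf represents} a graph $G$ if there is an injection $\varphi\colon E(G)\to\mathcal E$ with $\{u,v\}\subseteq\varphi(uv)$ for all $uv\in E(G)$. A {\bf projection} of $H$ is a graph with vertex set $V(H)$ that is represented by $E(H)$. We say that $H$ contains a {\bf Berge copy} of a graph $F$ if some projection of $H$ has a subgraph isomorphic to $F$.
\end{definition}

A {\em Berge cycle} is a Berge copy of a cycle. The first analog of Theorem~\ref{dirac} for Berge cycles appeared in 1978.

\begin{thm}[Bermond, Germa, Heydemann and Sotteau~\cite{BGHS}]\label{bghs}
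Let $k\geq r\geq 3$. Every $r$-graph $H$ with $\delta(H)\geq\binom{k-1}{r-1}+r-1$ has a Berge cycle of length at least $k+1$.
\end{thm}

Coulson and Perarnau~\cite{CP} found the exact bound for hamiltonian Berge cycles when $r=o(\sqrt n)$. Kostochka, Luo and McCourt then proved the following. Here a hypergraph is {\em $2$-connected} if its vertex-edge incidence graph is.

\begin{thm}[Kostochka, Luo and McCourt~\cite{KLM,KLM2}]\label{klm}
Let $r\geq 3$, and let $H$ be an $n$-vertex $r$-graph with $\delta(H)\geq\binom{k-1}{r-1}+1$.
\begin{enumerate}
\item[(a)] If $k=\lceil n/2\rceil\geq r+1$, then $H$ has a hamiltonian Berge cycle.
\item[(b)] If $n\geq k\geq r+2$ and $H$ is $2$-connected, then $H$ has a Berge cycle of length at least $\min\{2k,n\}$.
\end{enumerate}
\end{thm}

There are also results on large uniformities~\cite{KLM3}, hamiltonian-connectedness~\cite{KLM4}, P\'osa-type conditions~\cite{S}, Fan-type conditions~\cite{CL} and stability~\cite{WGZ}. In Theorems~\ref{bghs} and~\ref{klm}, degree $k$ in a graph corresponds to degree slightly above $\binom{k-1}{r-1}$ in an $r$-graph. The proofs in~\cite{KLM,KLM2} rework the graph arguments inside the hypergraph, and this takes considerable effort. It is natural to ask whether the correspondence holds for all minimum degree theorems, and whether the graph theorems can be applied without reopening their proofs.

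\subsection{Our results}

Our main theorem answers both questions positively for $k\geq\max\{r+3,9\}$.

\begin{thm}\label{main}
Let $r\geq 3$ and $k\geq\max\{r+3,9\}$. Every $r$-graph $H$ with
\[\delta(H)\geq\binom{k-1}{r-1}+\max\{r-1,3\}\]
has a projection $G$ with $\delta(G)\geq k$.
\end{thm}

For $r\geq 4$ this is the bound of Theorem~\ref{bghs}. It thus yields an entire graph of minimum degree $k$, and not only a long cycle. The first construction below shows that the bound is exact for all $r\geq 4$, $k\geq\max\{r+3,9\}$ and $n\geq k+r$.

\begin{construction}\label{c1}
Let $n\geq k+r$, and choose vertex sets $A\subset K$ with $|A|=r-1$ and $|K|=k$. The edges of $H_1$ are all $r$-subsets of $K$, all $r$-sets disjoint from $A$, and $r-2$ sets $A+b$ with $b\notin K$. Then $\delta(H_1)=\binom{k-1}{r-1}+r-2$. Each edge $A+b$ gives at most one vertex of $A$ a neighbor outside $K$. So in every projection, some vertex of $A$ has degree at most $k-1$.
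\end{construction}

The condition $k\geq r+3$ cannot be relaxed either.

\begin{construction}\label{c2}
Let $r\geq 4$, $k=r+2$ and $d=\binom{k-1}{r-1}+r-1$. Fix an $(r-1)$-set $A$. The edges of $H_2$ are $d$ sets of the form $A+b$ and all $r$-sets disjoint from $A$. For large $n$ we have $\delta(H_2)=d$. In any projection, the degrees in $A$ sum to at most $d+\binom{r-1}{2}=r^2<(r-1)k$.
\end{construction}

The next example, used in~\cite{KLM2}, is the counterpart of $J(n,k)$.

\begin{construction}\label{c3}
Fix a set $X$ of $k-1$ vertices, and let $H_3$ consist of all $r$-sets with at most one vertex outside $X$. Then $\delta(H_3)=\binom{k-1}{r-1}$, and every projection of $H_3$ is a subgraph of $J(n,k)$.
\end{construction}

By Construction~\ref{c1}, the degree condition of Theorem~\ref{klm} does not give a projection of minimum degree $k$. We show that it does give a projection of minimum degree $k-1$ that avoids the following configuration.

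\begin{definition}
A {\bf $(k,r)$-barrier} in a graph is a set $A$ of at least $r$ vertices of degree $k-1$, all with the same open (respectively, closed) neighborhood $W$, such that every vertex outside $A$ whose open (respectively, closed) neighborhood contains $W$ has degree at least $k+r-1$.
\end{definition}

For example, $J(n,k)$ has a barrier when $n\geq k+r-1$. For $k\geq r+2$, so does a union of two or more copies of $K_k$ that share the same two vertices. These are the two usual sharpness examples for the last part of Theorem~\ref{dirac}.

\begin{thm}\label{main2}
Let $r\geq 3$ and $k\geq\max\{r+3,9\}$. Every $r$-graph $H$ with $\delta(H)\geq\binom{k-1}{r-1}+1$ has a projection $G$ with $\delta(G)\geq k-1$ and with no $(k,r)$-barrier.
\end{thm}

Together these results give a general transference principle.

\begin{coro}\label{transfer}
Let $r\geq 3$ and $n>k\geq\max\{r+3,9\}$, and let $\mathcal F$ be any family of graphs. Let $f$ be the least integer such that every $n$-vertex $r$-graph $H$ with $\delta(H)\geq f$ contains a Berge copy of a member of $\mathcal F$.
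\begin{enumerate}
\item[(a)] If every $n$-vertex graph with minimum degree at least $k$ contains a member of $\mathcal F$, then $f\leq\binom{k-1}{r-1}+\max\{r-1,3\}$.
\item[(b)] If every $n$-vertex graph with minimum degree at least $k-1$ and no $(k,r)$-barrier contains a member of $\mathcal F$, then $f\leq\binom{k-1}{r-1}+1$.
\item[(c)] If $J(n,k)$ contains no member of $\mathcal F$, then $f\geq\binom{k-1}{r-1}+1$.
\end{enumerate}
\end{coro}

So whenever $J(n,k)$ is a sharpness example for a graph theorem, the corresponding hypergraph threshold is determined up to an additive term less than $r$. Here is one instance.

\begin{coro}\label{power}
Let $p\geq 1$, $n\geq n_0(p)$, $k=\lceil pn/(p+1)\rceil$, $r\geq 3$ and $n>k\geq\max\{r+3,9\}$. The least minimum degree that forces a Berge copy of the $p$th power of an $n$-cycle in an $n$-vertex $r$-graph is $\binom{k-1}{r-1}+a$ for some $1\leq a\leq\max\{r-1,3\}$.
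\end{coro}

For Theorems~\ref{ch} and~\ref{hs} we find the thresholds exactly.

\begin{thm}\label{bergech}
Let $r\geq 3$, $s\geq\max\{r,5\}$ and $n\geq 3s$. Every $n$-vertex $r$-graph $H$ with $\delta(H)\geq\binom{2s-1}{r-1}+1$ contains a Berge copy of a union of $s$ vertex-disjoint cycles.
\end{thm}

\begin{thm}\label{bergehs}
Let $t,q\geq 4$, $n=tq$ and $3\leq r\leq n-q-3$. Every $n$-vertex $r$-graph $H$ with $\delta(H)\geq\binom{n-q-1}{r-1}+1$ contains a Berge copy of $qK_t$.
\end{thm}

Construction~\ref{c3} shows that both bounds are best possible. Triangle factors are the case $n=3s$ of Theorem~\ref{bergech}. Neither theorem requires $n$ to be large compared with $r$. For fixed $r$ and $t$ and large $n$, an asymptotic form of Theorem~\ref{bergehs} can be obtained from rainbow embedding results such as~\cite{GJ}. We know of no earlier exact form.

We also have a version that works vertex by vertex, and so applies to degree sequence conditions.

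\begin{prop}\label{pointwise}
Let $r\geq 3$. Every $r$-graph $H$ has a projection $G$ such that, for every vertex $v$ and every $k\geq\max\{r+3,9\}$, if $d_H(v)\geq\binom{k-1}{r-1}+r$ then $d_G(v)\geq k$.
\end{prop}

{\bf Remark 1}. Matching the edges of a hypergraph to pairs of vertices is a standard tool for Tur\'an-type problems; see F\"uredi, Kostochka and Luo~\cite{FKL} and Gerbner, Methuku and Palmer~\cite{GMP}. Those reductions control the total number of edges, whereas we must control the degree of each vertex. Rounding fractional assignments by network flows is also classical, as in Baranyai's work~\cite{B}.

\medskip
{\bf Remark 2}. Two points remain open here. For $r=3$, we do not decide whether the best additive term in Theorem~\ref{main} is $2$ or $3$. Also, we do not control the connectivity of the projection. So theorems with a connectivity hypothesis, such as Theorem~\ref{klm}(b), do not follow from Corollary~\ref{transfer} without a further argument.

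\subsection{Outline of the paper}

Section~\ref{short} derives the two corollaries and Theorem~\ref{bergech} from Theorems~\ref{main} and~\ref{main2}. In Section~\ref{setup}, each edge gives a share $1/r$ to each of its vertices, each vertex spreads its shares over potential neighbors, and we round the result to a projection. This gives degree $k$ to all vertices except the {\em light} ones, almost all of whose edges lie in a single $k$-set. We study light vertices in Section~\ref{light}. Theorem~\ref{main2} is proved in Section~\ref{barriers}, Theorem~\ref{bergehs} in Section~\ref{factors}, and Theorem~\ref{main} in Section~\ref{finish}.

\section{Short proofs}\label{short}

\subsection{Proof of Corollaries~\ref{transfer} and~\ref{power}}

\begin{proof}
For parts (a) and (b) of Corollary~\ref{transfer}, apply the hypothesis to the projection given by Theorem~\ref{main} or Theorem~\ref{main2}, respectively. Part (c) follows from Construction~\ref{c3}.

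In Corollary~\ref{power}, the upper bound follows from part (a) and Theorem~\ref{kss}. The $p$th power of an $n$-cycle has independence number $\lfloor n/(p+1)\rfloor=n-k$, so it is not a subgraph of $J(n,k)$. Thus part (c) gives the lower bound.
\end{proof}

\subsection{Proof of Theorem~\ref{bergech} on disjoint cycles}

\begin{proof}
Let $k=2s$, so that $k\geq\max\{r+3,9\}$. Let $G$ be the projection given by Theorem~\ref{main2}, and suppose that it does not have $s$ disjoint cycles. We apply Theorem~\ref{kky}.

Suppose $G$ has an independent set $A$ of size $n-2s+1>r$. Since $\delta(G)\geq 2s-1$, every vertex of $A$ has open neighborhood $W=V(G)\setminus A$. A vertex outside $A$ lies in $W$, so its open neighborhood does not contain $W$. Hence $A$ is a $(k,r)$-barrier.

Otherwise $G$ is the join of $2K_s$ and an independent set $I$ of size $s$. Let $A$ be the vertex set of one of the two copies of $K_s$. Its $s\geq r$ vertices have degree $k-1$ and closed neighborhood $W=A\cup I$. No other closed neighborhood contains $W$, so again $A$ is a $(k,r)$-barrier. Both cases contradict the choice of $G$.
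\end{proof}

\section{Setup and simple properties of weightings}\label{setup}

\subsection{Notation and setup}

From now on, $H$ is an $r$-graph with vertex set $V$, and
\[r\geq 3,\qquad k\geq\max\{r+3,9\},\qquad D=\binom{k-1}{r-1}.\]
An edge {\em at $v$} is an edge containing $v$. An edge {\em leaves} a set $W$ if it is not contained in $W$. If $U\subseteq V-v$ and $|U|=j$, then all but at most $\binom{j}{r-1}$ edges at $v$ leave $U+v$. We use this count together with the following estimates.

\begin{lemma}\label{binom}
Let $0\leq j\leq k-2$.
\begin{enumerate}
\item[(a)] We have $\binom{k-2}{r-2}\geq 2r$ and $D-\binom{j}{r-1}\geq r(k-j)$.
\item[(b)] If $r\geq 4$, then $\binom{k-2}{r-2}\geq 2k+r-1$, $\;\binom{k-3}{r-3}\geq 3(r-2)$, and $D-\binom{j}{r-1}\geq r(k-j)+j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that $D\geq rk$. For fixed $r$, the ratio $D/k$ increases with $k$, so we may take $k=\max\{r+3,9\}$. For $r=3,4,5$ the inequality reads $28\geq 27$, $56\geq 36$ and $70\geq 45$. For $r\geq 6$ it is equivalent to $(r+1)(r+2)\geq 6(r+3)$, which holds.

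Let $r\geq 4$. Both $\binom{k-2}{r-2}-2k$ and $\binom{k-3}{r-3}$ increase with $k$, so for the first two inequalities of (b) we may again take $k=\max\{r+3,9\}$. For $r=4$ they read $21\geq 21$ and $6\geq 6$. For $r=5$ they read $35\geq 22$ and $15\geq 9$. For $r\geq 6$ they read $\binom{r+1}{3}\geq 3r+5$ and $\binom r3\geq 3(r-2)$, which hold. In particular $\binom{k-2}{r-2}\geq 2r+k-2$ when $r\geq 4$. When $r=3$, we have $\binom{k-2}{r-2}=k-2>2r$.

Finally, $\binom{j}{r-1}$ is convex in $j$, so it suffices to check the two inequalities involving $j$ at $j=0$ and $j=k-2$. At $j=0$ both say $D\geq rk$. At $j=k-2$ they say that $\binom{k-2}{r-2}$ is at least $2r$ and at least $2r+k-2$, respectively.
\end{proof}

A {\em flag} is a triple $(e,v,u)$, where $e\in E(H)$ and $v,u$ are distinct vertices of $e$. We call $v$ its {\em center}. A {\em weighting} is a nonnegative function $w$ on the flags such that
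\begin{equation}\label{weight}
\sum_u w(e,v,u)\leq\frac1r\quad\mbox{for all $v\in e\in E(H)$},\qquad\quad \sum_e w(e,v,u)\leq 1\quad\mbox{for all $v\neq u$}.
\end{equation}
An {\em $\ell$-star at $v$} is a weighting of total weight $\ell$ in which every flag of positive weight has center $v$. Each constraint in~\eqref{weight} involves only one center. So a sum of stars at distinct vertices is a weighting.

\subsection{Simple properties of weightings}

\begin{lemma}\label{star}
Let $v\in V$, let $\ell$ be a positive integer, and let $P(e)\subseteq e-v$ for each edge $e$ at $v$. Suppose that for each $U\subseteq V-v$ with $|U|<\ell$, at least $r(\ell-|U|)$ edges $e$ at $v$ satisfy $P(e)\not\subseteq U$. Then there is an $\ell$-star at $v$ supported on flags $(e,v,u)$ with $u\in P(e)$.
\end{lemma}

\begin{proof}
Build a network with an arc of capacity $1/r$ from the source to each edge $e$ at $v$, an arc of infinite capacity from $e$ to each $u\in P(e)$, and an arc of capacity $1$ from each $u\in V-v$ to the sink. Consider a cut of finite capacity, and let $U$ be the set of vertices whose arcs to the sink are in the cut. The cut also contains the arc from the source to each $e$ with $P(e)\not\subseteq U$. Hence its capacity is at least $\ell$. By the Max-Flow Min-Cut Theorem there is a flow of value $\ell$. Let $w(e,v,u)$ be its value on the arc from $e$ to $u$.
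\end{proof}

\begin{lemma}\label{round}
Let $w$ be a weighting and let $\mathcal A$ be a partition of $V$. There is a set $\Phi$ of flags of positive weight, no two with the same edge and no two with the same ordered pair $(v,u)$, that has the following property. If $\Psi$ is the set of all flags with a given ordered pair, or with a given center, or with center in a given member of $\mathcal A$, then $|\Phi\cap\Psi|\geq\lfloor w(\Psi)\rfloor$.
\end{lemma}

\begin{proof}
For each flag $(e,v,u)$, send $w(e,v,u)$ units around the directed cycle
\[o\to e\to(v,u)\to v\to A\to o,\]
where $o$ is a new node and $v\in A\in\mathcal A$. This defines a circulation in a digraph whose nodes are $o$, the edges, the ordered pairs, the vertices and the members of $\mathcal A$. By~\eqref{weight} and $|e|=r$, its value is at most $1$ on each arc $o\to e$ and on each arc $(v,u)\to v$. By the integrality theorem for circulations (see~\cite[Chapter 11]{Sch}), there is an integer circulation whose value on each arc is the floor or the ceiling of the original value. Let $\Phi$ consist of the flags $(e,v,u)$ for which the arc $e\to(v,u)$ receives value $1$.
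\end{proof}

We call $\Phi$ a {\em rounding} of $w$. When no partition is specified, any partition will do. Let $G(\Phi)$ be the graph on $V$ with edges $vu$ for $(e,v,u)\in\Phi$. It is represented by the edges of the flags in $\Phi$. The degree of $v$ in $G(\Phi)$ is at least the number of flags in $\Phi$ with center $v$.

\begin{definition}
A vertex $v$ is {\bf light} if there is a set $U\subseteq V-v$ of size $k-1$ such that at most $r-1$ edges at $v$ leave $U+v$.
\end{definition}

\begin{lemma}\label{twostars}
Let $v\in V$.
\begin{enumerate}
\item[(a)] If $d_H(v)\geq D$ and $v$ is not light, then there is a $k$-star at $v$.
\item[(b)] If $\mathcal E$ is a family of at least $D-r$ edges at $v$, then there is a $(k-1)$-star at $v$ that uses only edges of $\mathcal E$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply Lemma~\ref{star} with $P(e)=e-v$. Its hypothesis holds for $|U|\leq k-2$ by Lemma~\ref{binom}(a), and for $|U|=k-1$ because $v$ is not light.

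For (b), let $P(e)=e-v$ if $e\in\mathcal E$, and $P(e)=\emptyset$ otherwise. If $|U|=j\leq k-2$, then at least $D-r-\binom{j}{r-1}\geq r(k-1-j)$ edges of $\mathcal E$ leave $U+v$. So Lemma~\ref{star} applies with $\ell=k-1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pointwise}]
For each vertex $v$, let $k(v)$ be the largest $k\geq\max\{r+3,9\}$ with $d_H(v)\geq\binom{k-1}{r-1}+r$, if there is one. For this value of $k$ the vertex $v$ is not light, so there is a $k(v)$-star at $v$. If $\Phi$ is a rounding of the sum of these stars, then $G(\Phi)$ is the required projection.
\end{proof}

Proposition~\ref{pointwise} contains the case $r=3$ of Theorem~\ref{main}.

\section{Light vertices lie in large cliques}\label{light}

In the rest of the paper, $\delta(H)\geq D+1$. For each light vertex $v$, fix a set $U_v$ as in the definition, and let $K_v=U_v+v$. An edge at $v$ is {\em inner} if it lies in $K_v$, and {\em outer} otherwise. There are at least one and at most $r-1$ outer edges at $v$. Hence there are at least $D-r+2$ inner edges, that is,
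\begin{equation}\label{missing}
\mbox{\em at most $r-2$ of the $r$-subsets of $K_v$ containing $v$ are not edges of $H$.}
\end{equation}

\begin{lemma}\label{clique}
Let $v$ be light.
\begin{enumerate}
\item[(a)] If $r\geq 4$, then the inner edges at $v$ represent the complete graph on $K_v$.
\item[(b)] For every $r\geq 3$, there are distinct $x,x'\in U_v$ with the following property. Let $F$ be a graph on $K_v$ whose components are cliques. If $xx'\notin E(F)$ and at least two vertices of $U_v$ lie outside the component of $v$, then the inner edges at $v$ represent $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $N=k-1\geq 8$. Deleting $v$ from pairs and from edges, we must assign to the subsets of $U_v$ of size $1$ or $2$ distinct $(r-1)$-subsets of $U_v$ containing them. By~\eqref{missing}, at most $r-2$ of the $(r-1)$-subsets are unavailable.

We check Hall's condition. Take $p_1$ singletons and $p_2$ pairs, where $p=p_1+p_2\geq 1$. Let $\sigma$ be the number of $(r-1)$-subsets of $U_v$ containing at least one of them. Double counting shows that $\sigma/\binom{N}{r-1}$ is at least $p_1/N$ and at least $p_2/\binom N2$. So it is at least $p/\binom{N+1}{2}$. Since $3\leq r-1\leq N-3$,
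\[\sigma\geq p\,\frac{\binom N3}{\binom{N+1}{2}}=p\,\frac{(N-1)(N-2)}{3(N+1)}\geq\frac{3p}{2}.\]
Also $\sigma\geq\binom{k-3}{r-3}\geq 3(r-2)$ by Lemma~\ref{binom}(b). Thus $\sigma-p\geq\sigma/3\geq r-2$, as required.

(b) By (a), we may assume $r=3$. By~\eqref{missing}, we can choose $x,x'$ so that $\{v,u,z\}$ is an edge for every pair $\{u,z\}\subseteq U_v$ other than $\{x,x'\}$. Represent each edge $uz$ of $F-v$ by $\{v,u,z\}$. For each edge $vu$ of $F$, choose $z\in U_v$ outside the component of $v$ with $\{u,z\}\neq\{x,x'\}$, and represent $vu$ by $\{v,u,z\}$. In this last case $uz\notin E(F)$, and $u$ is the only one of $u,z$ in the component of $v$. So all these triples are distinct.
\end{proof}

Call distinct light vertices $v,y$ {\em open twins} if $U_v=U_y$, and {\em closed twins} if $K_v=K_y$.

\begin{lemma}\label{twins}
No light vertex has both an open twin and a closed twin.
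\end{lemma}

\begin{proof}
Suppose $v$ has an open twin $y$ and a closed twin $z$. Then $z\in U_v=U_y$ and $y\notin K_v=K_z$. So every inner edge at $y$ that contains $z$ is an outer edge at $z$. By~\eqref{missing} and Lemma~\ref{binom}(a), there are at least $\binom{k-2}{r-2}-(r-2)\geq r$ such edges. This contradicts the choice of $U_z$.
\end{proof}

Thus the light vertices split into {\em twin classes}. Each class consists of pairwise open twins or of pairwise closed twins, and any two twins lie in the same class.

\section{Projections without barriers}\label{barriers}

\begin{proof}[Proof of Theorem~\ref{main2}]
At each vertex that is not light, take a $k$-star given by Lemma~\ref{twostars}(a).

At each light vertex $v$, take a $(k-1)$-star using only inner edges, given by Lemma~\ref{twostars}(b). Since $|U_v|=k-1$, it puts total weight exactly $1$ on each pair $(v,u)$ with $u\in U_v$. In addition, put weight $1/r$ on one flag $(e,v,u)$ with $e$ outer and $u\notin K_v$. This preserves~\eqref{weight}, and the flags with center $v$ now have total weight $k-1+1/r$.

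Let $\mathcal A$ consist of the twin classes and the singletons of all other vertices. Let $\Phi$ be a rounding of our weighting with respect to $\mathcal A$, and let $G=G(\Phi)$. By Lemma~\ref{round}:
\begin{enumerate}
\item[(i)] every vertex that is not light has degree at least $k$ in $G$;
\item[(ii)] every light vertex $v$ satisfies $U_v\subseteq N_G(v)$;
\item[(iii)] every twin class with at least $r$ vertices contains a vertex of degree at least $k$ in $G$.
\end{enumerate}
In particular, $\delta(G)\geq k-1$. Each edge of $G$ from a light vertex $v$ to a vertex outside $K_v$ is represented by its own outer edge at $v$. Hence
\begin{enumerate}
\item[(iv)] every light vertex has degree at most $k+r-2$ in $G$.
\end{enumerate}

Suppose $A$ is a $(k,r)$-barrier in $G$, with common open (respectively, closed) neighborhood $W$. By (i) and (ii), each $v\in A$ is light and satisfies $N_G(v)=U_v$. So $A$ lies in a class of open (respectively, closed) twins. By (iii), this class contains a vertex $z$ with $d_G(z)\geq k$, and so $z\notin A$. By (ii), the open (respectively, closed) neighborhood of $z$ contains $W$. The definition of a barrier now gives $d_G(z)\geq k+r-1$, contradicting (iv).
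\end{proof}

\section{Berge clique factors}\label{factors}

\begin{proof}[Proof of Theorem~\ref{bergehs}]
Let $k=n-q=(t-1)q$. Then $k\geq\max\{r+3,12\}$ and $\delta(H)\geq D+1$. If no vertex is light, then Lemmas~\ref{twostars}(a) and~\ref{round} give a projection with minimum degree at least $k$, and Theorem~\ref{hs} finishes the proof.

So let $v$ be light. Put $U=U_v$ and $Y=V\setminus K_v$, so that $|U|=k-1$ and $|Y|=q$. Every edge containing both $v$ and a vertex of $Y$ is an outer edge at $v$. Hence each $y\in Y$ lies in at least $D-r+2$ edges that avoid $v$. By Lemmas~\ref{twostars}(b) and~\ref{round}, the edges avoiding $v$ represent a graph $G$ on $U\cup Y$ in which every vertex of $Y$ has degree at least $k-1$. Since $|U|=k-1$,
\begin{equation}\label{nonnbr}
\mbox{\em each $y\in Y$ has at most $d_{G[Y]}(y)$ non-neighbors in $U$.}
\end{equation}

Take $x,x'\in U$ from Lemma~\ref{clique}(b). Choose an outer edge $e_0$ at $v$ and a vertex $y_0\in e_0\cap Y$. It suffices to partition $V$ into $q$ parts of size $t$ so that
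\begin{itemize}
\item $x$ and $x'$ lie in different parts, and
\item each pair that lies in one part and meets $Y$ is an edge of $G$ or is the pair $vy_0$.
\end{itemize}
Indeed, the pairs that lie both in one part and in $K_v$ are then represented by inner edges at $v$, by Lemma~\ref{clique}(b). The pair $vy_0$ is represented by $e_0$, and the remaining pairs by edges avoiding $v$.

Let $M$ be a maximum matching in $G[Y]$, and let $m=|M|$.

\medskip
{\bf Case 1:} $m=0$. By~\eqref{nonnbr}, every vertex of $Y$ is adjacent to all of $U$. Put the vertices of $Y$ into different parts, and put $v$ with $y_0$. Then distribute $U$ so that all parts have size $t$ and $x,x'$ are separated.

\medskip
{\bf Case 2:} $m\geq 1$. Start with $m$ {\em double} parts, each consisting of the ends of an edge of $M$; with $q-2m$ {\em single} parts, each consisting of one of the other vertices of $Y$; and with $m$ {\em free} parts, which are empty. The vertex of a single part has degree at most $2m$ in $G[Y]$, because $M$ is maximum.

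If $m=1$, then there are at least two single parts. Their vertices cannot both have degree $2$ in $G[Y]$, since $G[Y]$ would then have two disjoint edges. By~\eqref{nonnbr}, one of them is adjacent to $x$ or to $x'$. In this case we choose the notation so that it is adjacent to $x'$.

Put $v$ and $x$ into one free part $Q$. There remain $k-2$ vacant places in all, and $tm-2$ of them are in free parts. Say that $z\in U-x$ {\em fits} a part if it is adjacent in $G$ to every vertex of $Y$ in that part, with the exception that $x'$ does not fit $Q$. We must fill the vacancies with the $k-2$ vertices of $U-x$, each in a part that it fits. By Hall's Theorem, it is enough to show that for each nonempty $Z\subseteq U-x$, the parts that some vertex of $Z$ fits have at least $|Z|$ vacancies.

If $Z=\{x'\}$, then $x'$ fits a second free part when $m\geq 2$, and a single part when $m=1$. So assume $Z\neq\{x'\}$. Then each free part is fitted by some vertex of $Z$. Call a part {\em blocked} if no vertex of $Z$ fits it. If no part is blocked, there is nothing to prove. If a single part is blocked, then~\eqref{nonnbr} gives $|Z|\leq 2m\leq tm-2$, and the free parts have enough vacancies.

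Finally, suppose that some part is blocked and that all blocked parts are double. Applying~\eqref{nonnbr} to the two vertices of a blocked part gives $|Z|\leq 2(q-1)$. The blocked parts have at most $(t-2)m\leq(t-2)q/2$ vacancies. So the number of vacancies in the other parts is at least
\[(t-1)q-2-\frac{(t-2)q}{2}=\frac{tq}{2}-2\geq 2q-2\geq|Z|.\qedhere\]
\end{proof}

\section{Finishing proof of Theorem~\ref{main}}\label{finish}

By Proposition~\ref{pointwise}, we may assume that $r\geq 4$ and $\delta(H)\geq D+r-1$. The shares $1/r$ no longer suffice, since a light vertex has only $r-1$ outer edges. We will make up the difference by letting some edges raise the degrees of two vertices at once. The projection is built in three steps.

\medskip
{\bf Step 1: The cliques.} If $v$ is light, then it has at least $D$ inner edges. So every $r$-subset of $K_v$ containing $v$ is an edge. Let $\mathcal K$ be the family of distinct sets $K_v$, and for each $K\in\mathcal K$ choose a light vertex $v_K$ with $K_{v_K}=K$.

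\begin{lemma}\label{disjoint}
If $K,K'\in\mathcal K$ are distinct, then no edge is inner at both $v_K$ and $v_{K'}$.
\end{lemma}

\begin{proof}
Otherwise $v_K$ and $v_{K'}$ are distinct vertices of $K\cap K'$. Choose $z\in K\setminus K'$. All $r$-subsets of $K$ containing $v_K$, $v_{K'}$ and $z$ are edges, and they are outer at $v_{K'}$. By Lemma~\ref{binom}(b), their number is $\binom{k-3}{r-3}\geq r$, a contradiction.
\end{proof}

By Lemmas~\ref{clique}(a) and~\ref{disjoint}, the edges contained in members of $\mathcal K$ represent a graph $G_1$ in which every member of $\mathcal K$ is a clique. Call an edge of $H$ {\em crossing} if it is contained in no member of $\mathcal K$. Only crossing edges are used from now on.

A vertex in two or more members of $\mathcal K$ already has degree at least $k$ in $G_1$. Let $V_0$ be the set of vertices in no member of $\mathcal K$. No vertex of $V_0$ is light, and all edges at these vertices are crossing. Let $V_1$ be the set of vertices in exactly one member. For $c\in V_1$, call this member $K(c)$. The crossing edges at $c$ are exactly the edges at $c$ that leave $K(c)$, so there are at least $r-1$ of them. Note that
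\begin{equation}\label{symm}
\mbox{\em if $c,c'\in V_1$ and $c'\notin K(c)$, then $c\notin K(c')$.}
\end{equation}
It remains to give each $c\in V_1$ one neighbor outside $K(c)$, and each vertex of $V_0$ at least $k$ neighbors.

\medskip
{\bf Step 2: Vertices in few crossing edges.} Let $S$ be the set of vertices of $V_1$ that lie in at most $k+r-1$ crossing edges. For each crossing edge $e$ that meets $S$, we define one or two {\em slots}. If $e\not\subseteq S$, its only slot is $e\cap S$. If $e\subseteq S$, choose $c\in e$, and let its two slots be the nonempty sets $e\cap K(c)$ and $e\setminus K(c)$. Slots of different edges are regarded as different.

Each slot has at most $r-1$ vertices, and each vertex of $S$ lies in at least $r-1$ slots. By Hall's Theorem, we can assign the vertices of $S$ to distinct slots containing them.

Let each crossing edge $e\subseteq S$ represent a pair that has one vertex in each slot of $e$ and includes the vertices assigned to these slots. By~\eqref{symm}, this gives each such vertex $c$ a neighbor outside $K(c)$.

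If $e\not\subseteq S$ and its slot is assigned to a vertex $c$, call $e$ {\em anchored} and call $c=c(e)$ its {\em anchor}. Distinct anchored edges have distinct anchors. An anchored edge will represent a pair $c(e)x$ with $x\notin K(c(e))$, but we do not choose $x$ yet.

\medskip
{\bf Step 3: The remaining vertices.} For $x\in V_0\cup(V_1\setminus S)$ and an edge $e$ at $x$, let
\[P_x(e)=\begin{cases}\{c(e)\}&\mbox{if $e$ is anchored},\\ e-x&\mbox{otherwise}.\end{cases}\]

\begin{lemma}\label{laststars}
\begin{enumerate}
\item[(a)] Each $x\in V_1\setminus S$ has a $1$-star supported on flags $(e,x,u)$ with $u\in P_x(e)\setminus K(x)$.
\item[(b)] Each $x\in V_0$ has a $k$-star supported on flags $(e,x,u)$ with $u\in P_x(e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) There are at least $k+r$ crossing edges at $x$, and at most $k-1$ of them have an anchor in $K(x)$. For each of the others, $P_x(e)\setminus K(x)\neq\emptyset$. So Lemma~\ref{star} applies with $\ell=1$.

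(b) We check the hypothesis of Lemma~\ref{star}. Let $U\subseteq V-x$ and $|U|=j\leq k-1$. Every edge $e$ at $x$ that leaves $U+x$ satisfies $P_x(e)\not\subseteq U$, unless it has an anchor in $U$. There are at most $j$ such exceptions.

If $j\leq k-2$, then by Lemma~\ref{binom}(b) at least $D-\binom{j}{r-1}-j\geq r(k-j)$ edges remain.

Let $j=k-1$, so that we need $r$ edges. If there are no exceptions, we have them because $x$ is not light. Otherwise $U$ contains an anchor $c\in S$. All edges at $x$ are crossing, so at most $k+r-1$ edges contain both $x$ and $c$. On the other hand, $U+x$ has $\binom{k-2}{r-2}$ subsets of size $r$ containing $x$ and $c$. So at most $D-\binom{k-2}{r-2}+k+r-1$ edges at $x$ lie in $U+x$. Since $d_H(x)\geq D+r-1$, at least $\binom{k-2}{r-2}-k$ edges at $x$ leave $U+x$. After discarding the exceptions, Lemma~\ref{binom}(b) shows that at least $\binom{k-2}{r-2}-2k+1\geq r$ edges remain.
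\end{proof}

Let $\Phi$ be a rounding of the sum of the stars from Lemma~\ref{laststars}. The edge of each flag in $\Phi$ is crossing and is not contained in $S$. So it has not been used to represent a pair in Step 1 or Step 2. For each $(e,x,u)\in\Phi$, let $e$ represent $xu$. This gives each vertex of $V_0$ at least $k$ neighbors, and each $x\in V_1\setminus S$ a neighbor outside $K(x)$.

Finally, consider an anchored edge $e$, and let $c=c(e)$. If $e$ occurs in $\Phi$, then it represents a pair $xc$, where either $x\in V_0$, or $x\in V_1$ and $c\notin K(x)$. In both cases $x\notin K(c)$, using~\eqref{symm} in the second. If $e$ does not occur in $\Phi$, let it represent $cx$ for any $x\in e\setminus K(c)$. Such an $x$ exists because $e$ is crossing.

Now every $c\in S$ also has a neighbor outside $K(c)$. Each edge of $H$ has been used for at most one pair. So the pairs chosen in the three steps form a projection of $H$ with minimum degree at least $k$. This proves Theorem~\ref{main}.\qed

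\end{document}
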